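\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{Uniqueness of Markovian projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Markovian projection of an It\^o semimartingale is unique in law and strongly Markov, under hypotheses on the original process and none on the projected coefficients. In dimension one it suffices, besides integrability, that each path of the spot variance is locally bounded above and away from zero. Drift and jumps of finite activity are allowed. For continuous processes in any dimension, moment bounds and Kolmogorov's continuity criterion for the spot covariance suffice. Strict positivity of the variance does not suffice: we construct a bounded $\sigma(t,x)>0$ for which the scalar equation $dX=\sigma(t,X)\,dW$ has solutions with different laws. Thus the Engelbert--Schmidt uniqueness theorem fails for time-dependent coefficients. We also find the threshold: exponential integrability of $\sigma^p+\sigma^{-q}$ implies uniqueness if and only if $1/p+1/q\le1$.
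\end{abstract}

\section{Introduction}

Let $X$ be an It\^o semimartingale. Replacing its differential characteristics by their conditional expectations given $X_t$ produces a Markovian SDE. A solution of this SDE with the same one-dimensional marginal laws as $X$ is a \emph{Markovian projection} of $X$. For a stochastic volatility model this construction gives Dupire's local volatility model \cite{Dupire}. It is customary to speak of \emph{the} local volatility model, to treat it as a Markov process, and to price path-dependent claims in it. All of this presupposes a uniqueness theorem.

Existence is well understood. Following Krylov \cite{Krylov}, Gy\"ongy \cite{Gyongy} obtained it for bounded and uniformly elliptic characteristics, and Brunick and Shreve \cite{BS} reduced the hypotheses to integrability. Larsson and Long treated jumps, first under a growth condition \cite{LL24} and then under integrability alone \cite{LL25}. None of these theorems gives uniqueness.

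The available uniqueness results make assumptions on the \emph{projected} coefficients or densities. In dimension one, a diffusion coefficient bounded above and below is enough \cite[Exercise 7.3.3]{SV}. Bentata and Cont \cite{BC} assume continuity and nondegeneracy. Uniqueness theorems for the Fokker--Planck--Kolmogorov equation (FPKE) assume, for instance, weak differentiability \cite{Figalli,Trevisan}, or a bounded coefficient and square-integrable densities \cite{BRR}. As noted in \cite{LL24}, regularity of a conditional expectation can be hard to verify. It is established model by model; see Lucic \cite{Lucic} for the Heston model. Lowther \cite{Lowther} showed that a continuous real strong Markov martingale is determined by its marginals, but a solution of the projected SDE need not be strongly Markov.

In this paper we prove uniqueness in law and the strong Markov property from properties of $X$ itself. Theorem~\ref{thm1} covers dimension one. The spot variance may be discontinuous and may depend on the past in any way, and its upper and lower bounds may be random. Theorem~\ref{thm2} covers continuous processes in every dimension. Recall that for $d\ge3$ uniform ellipticity alone does not make a martingale problem well posed \cite{Nadirashvili,Safonov}.

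One might expect positivity of the variance to be all that matters in dimension one. Indeed, by Engelbert and Schmidt \cite{ES}, the equation $dX=\sigma(X)\,dW$ is well posed in law whenever $\sigma$ has no zeros and $\sigma^{-2}$ is locally integrable, and the existence part has been extended to time-dependent coefficients \cite{Senf}. Theorem~\ref{thm3} shows that the uniqueness part does not extend, even when $0<\sigma\le1$ and every power of $1/\sigma$ is locally integrable. It also determines how much exponential integrability restores uniqueness.

Several ideas are borrowed. The passage from restricted uniqueness for the FPKE to properties of the process is in the spirit of \cite{Figalli,Trevisan,BCR}. The one-dimensional $L^2$ estimate is classical \cite{SV,BRR}, and products of time and space derivatives of call prices are central in \cite{Lowther}. Our new step is to read such a product as the collision local time of two copies of $X$, and to localize it on the original probability space. Theorem~\ref{thm2} starts from the one-step Euler approximation of Fournier and Printems \cite{FP}. The positive part of Theorem~\ref{thm3} is a parabolic relative of David's theorem on degenerate Beltrami equations \cite{David} and uses the $L^{2-\eps}$ method of Iwaniec and Sbordone \cite{IS}. The counterexample uses iterated homogenization, as do \cite{Nadirashvili,Safonov}, and resembles the staircase laminates of \cite{Faraco}. Counterexamples to Sobolev estimates for uniformly parabolic equations in one space variable were recently given by Dong and Li \cite{DL}.

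Section~\ref{sec2} contains the setting and the key lemmas, Section~\ref{sec3} the three theorems and their proofs, and Section~\ref{sec4} applications. The process $X$ lives on a filtered probability space satisfying the usual conditions. Our notation is as follows.
\begin{itemize}[nosep]
\item $\mu_t$ is the law of $X_t$, and $\nu(\varphi)=\int\varphi\,d\nu$.
\item $j$ is a smooth even probability density supported in $[-1,1]$, and $j_\eps=\eps^{-1}j(\cdot/\eps)$ for $0<\eps\le1$. For any other function or measure $g$, we write $g_\eps$ for its convolution with $j_\eps$ in the space variable. We put $\Phi^\eps=j_\eps*j_\eps$.
\item $\iint$ denotes integration with respect to $dx\,dt$, and $C$ is a constant that may change from line to line.
\end{itemize}

\section{Setting and Preliminary Results}\label{sec2}

\subsection{Markovian Projections}

We consider $\R^d$-valued semimartingales of the form
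\[
X_t=X_0+\int_0^t\beta_s\,ds+X^c_t+\sum_{s\le t}\Delta X_s .
\]
Here $X^c$ is a continuous local martingale with covariation $\int_0^\cdot\alpha_s\,ds$, and the jump measure has compensator $\kappa_t(d\xi)\,dt$. We always assume that
\begin{equation}\label{int}
\E\int_0^T\Theta_t\,dt<\infty\quad\text{for all }T,\qquad \Theta_t\coloneqq|\beta_t|+|\alpha_t|+\kappa_t(\R^d).
\end{equation}
By \cite[Proposition 5.1]{BS} and \cite[Lemma 2.5]{LL24}, there are Borel functions $b,a$ and a finite kernel $k$ such that, for a.e.\ $t$,
\[
b(t,X_t)=\E[\beta_t\,|\,X_t],\qquad a(t,X_t)=\E[\alpha_t\,|\,X_t],\qquad k(t,X_t,\cdot)=\E[\kappa_t(\cdot)\,|\,X_t].
\]
They define the operator
\[
\LL_t\varphi(x)=b(t,x)\cdot\nabla\varphi(x)+\tfrac12\operatorname{tr}\bigl(a(t,x)\nabla^2\varphi(x)\bigr)+\int\bigl(\varphi(x+\xi)-\varphi(x)\bigr)\,k(t,x,d\xi).
\]

\begin{definition}
A \emph{martingale solution} on $[s,\infty)$ is an adapted c\`adl\`ag process $\hX$, on some filtered probability space, such that $\varphi(\hX_t)-\int_s^t\LL_u\varphi(\hX_u)\,du$ is a martingale for all $\varphi\in C_c^2$. It is \emph{dominated} if $\mathrm{Law}(\hX_t)\le C\mu_t$ for some $C$ and all $t\ge s$. A \emph{Markovian projection} of $X$ is a martingale solution on $[0,\infty)$ with $\mathrm{Law}(\hX_t)=\mu_t$ for all $t$.
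\end{definition}

A Markovian projection exists under \eqref{int}, by the main theorem of \cite{LL25}. For dominated solutions the choice of versions of $(b,a,k)$ is immaterial, and a cutoff argument extends the martingale property to $\varphi\in C_b^2$. We say that $\hX$ is \emph{strongly Markov at} a finite stopping time $\tau$ if
\[
\E[\varphi(\hX_{\tau+u})\,|\,\mathcal F_\tau]=\E[\varphi(\hX_{\tau+u})\,|\,\tau,\hX_\tau],\qquad u\ge0,\ \varphi\in C_b .
\]

\subsection{Dominated Solutions of the FPKE}

The marginals of $X$, and those of any dominated martingale solution, satisfy
\begin{equation}\label{FPKE}
\nu_t(\varphi)=\nu_s(\varphi)+\int_s^t\nu_u(\LL_u\varphi)\,du,\qquad t\ge s,\ \varphi\in C_b^2 .
\end{equation}
In the continuous case we shall use the converse, known as the superposition principle.

\begin{proposition}[\cite{Trevisan}, Theorem 2.5]\label{super}
Let $k=0$, and let $b$ and $a\ge0$ be any Borel coefficients. Let $(\nu_t)_{t\ge s}$ be a weakly continuous family of probability measures that solves \eqref{FPKE}, with $\int_s^T\nu_t(|a|+|b|)\,dt<\infty$ for all $T$. Then some continuous martingale solution has marginals $(\nu_t)$.
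\end{proposition}

For $s\ge0$ consider the following property.
\begin{itemize}
\item[$(U_s)$] If a measurable family of signed measures $(\nu_t)_{t\ge s}$ solves \eqref{FPKE}, with $\nu_s=0$ and $|\nu_t|\le C\mu_t$ for all $t$, then $\nu_t=0$ for all $t$.
\end{itemize}
Extension by zero shows that $(U_0)$ implies $(U_s)$ for every $s$.

\begin{lemma}\label{lemU}
\begin{enumerate}[label=(\roman*), nosep]
\item If $(U_s)$ holds for all $s>0$, the Markovian projection is unique in law, and it is strongly Markov at every finite stopping time $\tau>0$.
\item If $(U_0)$ holds, it is strongly Markov at every finite stopping time. Moreover, the law of a dominated martingale solution is determined by its initial law.
\item If $k=0$ and all dominated martingale solutions on $[s,\infty)$ with initial law $\mu_s$ have the same marginals, then $(U_s)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
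Suppose two dominated solutions have the same joint law at times $t_1<\dots<t_n$, and let $H$ be a bounded function of the values at these times. Then
\[
\nu_t(\varphi)=\E^1[H\varphi(\hX_t)]-\E^2[H\varphi(\hX_t)],\qquad t\ge t_n,
\]
solves \eqref{FPKE}, vanishes at $t_n$, and satisfies $|\nu_t|\le C\mu_t$. By $(U_{t_n})$ it is zero. Induction on $n$ gives the uniqueness claims. In (i) we start from any $t_1>0$ and use right-continuity at $0$. In (ii) we start from the initial time.

Next let $H$ be bounded and $\mathcal F_\tau$-measurable, with $\E[H\,|\,\tau,\hX_\tau]=0$. Put $\nu_t(\varphi)=\E[H\one_{\{\tau\le t\}}\varphi(\hX_t)]$. By optional stopping,
\[
\nu_t(\varphi)=\E[H\one_{\{\tau\le t\}}\varphi(\hX_\tau)]+\int_0^t\nu_u(\LL_u\varphi)\,du,
\]
and the first term is zero. So $\nu=0$ under $(U_0)$. Under $(U_s)$ the same holds with $H\one_{\{\tau>s\}}$ in place of $H$, and if $\tau>0$ we may let $s\downarrow0$. Now put $\tau_n=(\lfloor n(\tau+u)\rfloor+1)/n$. Applying the conclusion to $H\one_{\{\tau_n=t\}}$ and summing over $t$ gives $\E[H\varphi(\hX_{\tau_n})]=0$. Hence $\E[H\varphi(\hX_{\tau+u})]=0$, which is the strong Markov property.

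For (iii), normalize so that $|\nu_t|\le\mu_t$, and apply Proposition~\ref{super} to $\mu_t+\nu_t$ and $\mu_t-\nu_t$.
\end{proof}

\subsection{Key Lemmas}

In this subsection $d=1$. Let $X'$ be an independent copy of $X$ on the product space, mark its attributes by primes, and put $D=X-X'$. For a.e.\ $t$,
\begin{equation}\label{coll}
\int(a\mu_t)_\eps\,(\mu_t)_\eps\,dx=\E[\alpha_t\Phi^\eps(D_t)].
\end{equation}
The time integral of the right-hand side approximates, up to a factor, the expected local time of $D$ at zero.

\begin{lemma}\label{lemL2}
If $X-X_0$ is a continuous martingale, then the measure $\sqrt a\,\mu_t(dx)\,dt$ has a Lebesgue density. Its squared norm in $L^2([0,T]\times\R)$ is at most $\E|X_T-X_0|$.
\end{lemma}

\begin{proof}
The function $G=|\cdot|*\Phi^\eps$ is $1$-Lipschitz and $G''=2\Phi^\eps$. By It\^o's formula and symmetry,
\[
2\,\E\int_0^T\alpha_t\Phi^\eps(D_t)\,dt=\E[G(D_T)-G(D_0)]\le2\,\E|X_T-X_0|.
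\]
By Cauchy--Schwarz, $(\sqrt a\,\mu_t)_\eps^2\le(a\mu_t)_\eps(\mu_t)_\eps$. Use \eqref{coll} and weak compactness in $L^2$.
\end{proof}

Uniqueness requires more than this bound. We need the products in \eqref{coll} not to concentrate on a null set as $\eps\to0$.

\begin{definition}
We call $X$ \emph{nondegenerate} if one of the following holds.
\begin{enumerate}[label=(N\arabic*), nosep]
\item Almost surely, $\alpha$ and $1/\alpha$ are bounded on compact time intervals.
\item $X=Y+\int_0^\cdot\zeta_s\,dB_s$, where $B$ is a Brownian motion of the filtration that is independent of $(Y,\zeta,\alpha)$. Moreover, $\int_0^t\zeta_s^2\,ds>0$ a.s.\ for all $t>0$, and $\PP(\alpha_t>0)>0$ for a.e.\ $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemkey}
Let $X$ be nondegenerate. Then $\mu_t(dx)\,dt$ has a density $\rho$, and $a>0$ a.e.\ on $\{\rho>0\}$. With $\eta\coloneqq a\rho$, for every $T$ we have $\eta\rho\in L^1([0,T]\times\R)$ and
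\[
\eta_\eps\rho_\eps\to\eta\rho\quad\text{in }L^1([0,T]\times\R)\text{ as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
Multiply $|x|$ by a smooth compactly supported function equal to $1$ near $0$, and convolve with $\Phi^\eps$. The resulting function $G$ satisfies $|G|+|G'|\le C$ and $G''\ge2\Phi^\eps-C$, with $C$ independent of $\eps$. Each jump of $D$ changes $G(D)$ by at most $2C$. Hence It\^o's formula gives, for stopping times $\tau_1\le\tau_2\le T$,
\begin{equation}\label{loc}
\E\int_{\tau_1}^{\tau_2}\alpha_t\Phi^\eps(D_t)\,dt\le C\,\E\Bigl[|D_{\tau_2}-D_{\tau_1}|\wedge1+\int_{\tau_1}^{\tau_2}(\Theta_t+\Theta_t')\,dt\Bigr].
\end{equation}
In particular the integral of \eqref{coll} over $[0,T]$ is bounded in $\eps$.

For $K\in\mathbb N$ define a random interval $I_K$ as follows. Under (N1), let $I_K=[0,S_K)$, where $S_K=\inf\{t:\int_0^t\one_{\{\alpha_s\notin[1/K,K]\}}\,ds>0\}\uparrow\infty$. Under (N2), let $I_K=[S_K,\infty)$, where $S_K=\inf\{t:\int_0^t\zeta_s^2\,ds\ge1/K\}\downarrow0$. Put
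\[
\rho^K(t,dx)=\PP(X_t\in dx,\ t\in I_K),\qquad \eta^K(t,dx)=\E[\alpha_t;\ X_t\in dx,\ t\in I_K].
\]

Under (N1) we have $\rho^K/K\le\eta^K\le K\rho^K$. Thus $\iint(\rho^K_\eps)^2\le K\iint\eta^K_\eps\rho^K_\eps\le CK$, and $\rho^K,\eta^K$ have densities in $L^2([0,T]\times\R)$. Under (N2), $X_t$ is Gaussian given $(Y,\zeta,\alpha)$, with variance at least $1/K$ if $t\in I_K$. So $\rho^K$ has a bounded density and $\eta^K$ an integrable one. In both cases
\begin{equation}\label{convK}
\eta^K_\eps\rho^K_\eps\to\eta^K\rho^K\quad\text{in }L^1\text{ as }\eps\to0 .
\end{equation}
As $K\to\infty$, the densities $\rho^K$ increase to a density $\rho$ of $\mu_t(dx)\,dt$, and $\eta^K\uparrow\eta$. Since $\iint\eta^K\rho^K\le C$, we get $\eta\rho\in L^1$ and $\eta^K\rho^K\to\eta\rho$ in $L^1$. Furthermore,
\[
\iint\bigl|\eta_\eps\rho_\eps-\eta^K_\eps\rho^K_\eps\bigr|=\E\int_0^T\one_{\{t\notin I_K\cap I_K'\}}\,\alpha_t\Phi^\eps(D_t)\,dt .
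\]
The last integral is over $[S_K\wedge S_K'\wedge T,T]$ under (N1), and over $[0,(S_K\vee S_K')\wedge T]$ under (N2). By \eqref{loc} and dominated convergence, its expectation tends to zero as $K\to\infty$, \emph{uniformly in} $\eps$. Together with \eqref{convK} this proves the convergence.

Finally, $a>0$ is clear under (N1). Under (N2), $\eta(t,x)$ is the expectation of $\alpha_t$ times a Gaussian density, and is therefore positive.
\end{proof}

\section{Main Results}\label{sec3}

\begin{theorem}[Dimension One]\label{thm1}
Let $d=1$. Suppose that $X$ is nondegenerate and that, with the convention $0/0=0$,
\begin{equation}\label{energy}
\E\int_0^T\Bigl(\alpha_t+\frac{\beta_t^2}{\alpha_t}+\kappa_t(\R)\Bigr)\,dt<\infty\quad\text{for all }T .
\end{equation}
Then $(U_0)$ holds. In particular, $X$ has exactly one Markovian projection in law, and it is strongly Markov at every finite stopping time.
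\end{theorem}

\begin{theorem}[Arbitrary Dimension]\label{thm2}
Let $d\ge1$ and $\kappa=0$, and let $\alpha$ be continuous and positive definite. Suppose that for every $T$ the variable $\sup_{t\le T}(|\beta_t|+|\alpha_t|+|\alpha_t^{-1}|)$ has finite moments of all orders, and that for some $p>1$, $\delta>0$ and $C$,
\begin{equation}\label{kolm}
\E|\alpha_t-\alpha_s|^p\le C|t-s|^{1+\delta},\qquad s,t\le T .
\end{equation}
Then $X$ has exactly one Markovian projection in law, and it is strongly Markov at every finite stopping time $\tau>0$.
\end{theorem}

The third theorem concerns the scalar equation
\begin{equation}\label{SDE}
dX_t=\sigma(t,X_t)\,dW_t,\qquad \sigma:[0,\infty)\times\R\to(0,\infty)\ \text{Borel}.
\end{equation}
For $p,q\in(0,\infty]$ put $\Psi(\sigma)=1+\sigma^p+\sigma^{-q}$. If $p=\infty$, the term $\sigma^p$ is dropped, and any condition on $\Psi(\sigma)$ is understood to include that $\sigma$ is bounded by a constant. The same convention applies to $1/\sigma$ if $q=\infty$.

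\begin{theorem}[The Threshold]\label{thm3}
\leavevmode
\begin{enumerate}[label=(\roman*), nosep]
\item Let $1/p+1/q\le1$. If $e^{\lambda\Psi(\sigma)}$ is locally integrable on $[0,\infty)\times\R$ for some $\lambda>0$, then uniqueness in law holds for \eqref{SDE}, from every initial time and law.
\item Let $1/p+1/q\le1$, $d=1$, $\beta=0$, $\kappa=0$ and $\alpha>0$. If for some $\lambda>0$
\begin{equation}\label{expmom}
\E\int_0^Te^{\lambda\Psi(\sqrt{\alpha_t})}\,dt<\infty\quad\text{for all }T,
\end{equation}
then the conclusions of Theorem~\ref{thm1} hold.
\item Let $1/p+1/q>1$. There is a $\sigma$, with $e^{\lambda\Psi(\sigma)}$ locally integrable for every $\lambda$, such that \eqref{SDE} has two weak solutions that start at $0$ and have different marginals. There is also a continuous martingale, with $\alpha>0$ and satisfying \eqref{expmom} for every $\lambda$, that has two Markovian projections with different laws, neither of them Markov.
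\end{enumerate}
\end{theorem}

\begin{remark}
For bounded $\sigma$, local integrability of $e^{\lambda/\sigma}$ gives uniqueness, while that of $\exp(\sigma^{-q})$ with $q<1$ does not. In particular, the pathwise condition (N1), which involves no negative moment of $\alpha$, cannot be replaced by $0<\alpha\le1$ together with all negative moments.
\end{remark}

\begin{remark}
Theorems~\ref{thm1} and~\ref{thm2} assert uniqueness of the Markovian projection, that is, of the solution with the prescribed marginals. Uniqueness among all solutions is a different question, whose answer depends on the versions of the coefficients. For example, Brownian motion admits the version $a=\one_{\{x\ne0\}}$. Theorem~\ref{thm3}(i) does concern all solutions. We do not treat jumps of infinite activity, or jumps when $d\ge2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm1}}

We test the FPKE against the solution of a regularized backward equation. Lemma~\ref{lemkey} controls the second-order error. The drift and jumps are truncated, and the truncation error is controlled by an estimate that does not depend on the truncation level.

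Let $\nu$ be as in $(U_0)$. After normalization, $\nu_t(dx)\,dt$ has density $f\rho$ with $|f|\le1$. Put $\bar k(t,x)=k(t,x,\R)$. By \eqref{energy} and the conditional Cauchy--Schwarz inequality, $(a+b^2/a+\bar k)\rho$ is integrable on every strip $[0,T]\times\R$. This property, equation \eqref{FPKE} and the conclusions of Lemma~\ref{lemkey} are all we shall use. They are preserved by the deterministic time change $t\mapsto t+\int_0^t\E\alpha_s\,ds$, so we may assume that $\int\eta(t,x)\,dx\le1$.

Fix $T$ and $g\in C_c^\infty(\R)$ with $|g|\le1$. We must show that $\nu_T(g)=0$.

\smallskip\noindent\emph{Step 1: The backward equation.}
For $K\ge1$ let
\[
G=\{(t,y):|y|\le K,\ |b|+\bar k\le K,\ a\ge1/K\},\qquad \delta_K^2=\iint_{G^c}\Bigl(\frac{b^2}a+\bar k\Bigr)\rho ,
\]
where time runs over $[0,T]$. Then $\delta_K\to0$ as $K\to\infty$. For a function $u(t,x)$ define
\begin{align*}
\mathcal Nu(t,y,x)&=b(t,y)u_x(t,x)+\int\bigl(u(t,x+\xi)-u(t,x)\bigr)\,k(t,y,d\xi),\\
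\mathcal Mu(t,x)&=\frac1{\rho_\eps(t,x)+\eps}\int j_\eps(x-y)\,(\one_G\rho)(t,y)\,\mathcal Nu(t,y,x)\,dy .
\end{align*}
With $A=(\eta_\eps+\eps)/(\rho_\eps+\eps)$, let $u$ solve
\begin{equation}\label{back}
u_t+\tfrac12Au_{xx}+\mathcal Mu=0,\qquad u(T,\cdot)=g .
\end{equation}
For fixed $\eps$, $A$ is bounded above and away from zero, and all coefficients have bounded $x$-derivatives of every order (in total variation for the jump kernel). The jump part is a bounded operator whose values have a fixed compact support. Duhamel iteration around the diffusion part therefore gives a solution that is Lipschitz in $t$ and whose $x$-derivatives are bounded in $L^\infty(\R)\cap L^2(\R)$. Since $\frac12A\partial_{xx}+\mathcal M$ generates a jump diffusion, $|u|\le1$.

The function $\chi=(\one_G\rho)_\eps/(\rho_\eps+\eps)$ satisfies $\chi\le1$ and $\chi\le KA$, and it vanishes for $|x|>K+1$. As $|\mathcal Mu|\le K\chi(|u_x|+2)$, we get
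\[
(\mathcal Mu)^2/A\le K^3(|u_x|+2)^2\,\one_{\{|x|\le K+1\}} .
\]
Multiplying \eqref{back} by $u_{xx}$ and integrating gives
\[
-\frac12\frac{d}{dt}\int u_x^2\,dx+\frac14\int Au_{xx}^2\,dx\le\int\frac{(\mathcal Mu)^2}{A}\,dx .
\]
By Gronwall's lemma, with a constant $C_K$ independent of $\eps$,
\begin{equation}\label{uxx}
\iint Au_{xx}^2\le C_K .
\end{equation}

\smallskip\noindent\emph{Step 2: Commutators.}
In this step $f$ is any Borel function with $|f|\le1$. Put
\[
\Gamma=(f\eta)_\eps-A(f\rho)_\eps,\qquad F=\frac{(f\rho)_\eps}{\rho_\eps+\eps},\qquad d\pi=\rho(t,y)\,j_\eps(x-y)\,dx\,dy\,dt .
\]
We claim that, as $\eps\to0$,
\begin{equation}\label{comm}
\iint\Gamma^2/A\to0,\qquad \int\bigl(f(t,y)-F(t,x)\bigr)^2\,d\pi\to0 .
\end{equation}
Indeed,
\[
\Gamma^2/A\le2\eta_\eps^2/A+2A\rho_\eps^2\le4\eta_\eps\rho_\eps+2\eps(\eta_\eps+\rho_\eps),
\]
and the right-hand side converges in $L^1$ by Lemma~\ref{lemkey}. By Lebesgue's differentiation theorem, this bound tends to zero a.e.\ on $\{\rho=0\}$, while $A\to a>0$ and $\Gamma\to0$ a.e.\ on $\{\rho>0\}$. Generalized dominated convergence gives the first limit. The second integral equals $\iint[(f^2\rho)_\eps-2F(f\rho)_\eps+F^2\rho_\eps]$. It tends to zero because $|F|\le1$ and $F\to f$ a.e.\ on $\{\rho>0\}$.

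Define $\mathcal Gu(t,y,x)=u_t(t,x)+\frac12a(t,y)u_{xx}(t,x)+\mathcal Nu(t,y,x)$ and
\[
\mathcal E=\int a(t,y)\,u_x(t,x)^2\,d\pi<\infty .
\]
Let $h(t,x)$ satisfy $|h|\le1$; it may depend on $\eps$. Multiply \eqref{back} by $h\,(f\rho)_\eps$, integrate, and subtract the result from $\int hf\,\mathcal Gu\,d\pi$. With $f$ and $\one_G$ evaluated at $(t,y)$, we obtain
\[
\int hf\,\mathcal Gu\,d\pi=\frac12\iint h\,\Gamma u_{xx}+\int h\,(f-F)\one_G\,\mathcal Nu\,d\pi+\int hf\,\one_{G^c}\,\mathcal Nu\,d\pi .
\]
We have $|\mathcal Nu|\le|b||u_x|+2\bar k$, and $|b|\le K^{3/2}\sqrt a$ on $G$. So Cauchy--Schwarz, \eqref{uxx} and \eqref{comm} yield
\begin{equation}\label{err}
\Bigl|\int hf\,\mathcal Gu\,d\pi\Bigr|\le o(1)\bigl(1+\sqrt{\mathcal E}\bigr)+\delta_K\sqrt{\mathcal E}+2\delta_K^2,
\end{equation}
where $o(1)\to0$ as $\eps\to0$ for fixed $K$ and $f$.

\smallskip\noindent\emph{Step 3: Conclusion.}
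By the product rule, \eqref{FPKE} extends to the time-dependent test functions $u_\eps$ and $(u^2)_\eps$. Use the latter in the equation for $\mu$. Since $\mathcal G(u^2)\ge2u\,\mathcal Gu+a(t,y)u_x^2$, we get
\[
\mathcal E\le1+2\Bigl|\int u\,\mathcal Gu\,d\pi\Bigr| .
\]
By \eqref{err} with $f=1$ and $h=u$, it follows that $\limsup_{\eps\to0}\mathcal E\le16$ whenever $\delta_K\le1$.

Now test the equation for $\nu$ with $u_\eps$. As $\nu_0=0$, this gives $\nu_T(g_\eps)=\int f\,\mathcal Gu\,d\pi$. Using \eqref{err} with $h=1$ and letting $\eps\to0$, we find $|\nu_T(g)|\le4\delta_K+2\delta_K^2$. Letting $K\to\infty$ proves $(U_0)$, and Lemma~\ref{lemU} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Fix $0<s<T$. We construct compact sets on which $a$ has a continuous, positive definite version, and which contain the graph of any dominated solution with high probability.

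Write $X^c=\int_0^\cdot\alpha_t^{1/2}\,dW_t$. By \eqref{kolm} and Kolmogorov's theorem, $\E\sup_{u\le t\le u+h}|\alpha_t-\alpha_u|^p\le Ch^{1+\delta}$ for $u\le T$ and $h\le1$. Hence, for some $\gamma\in(0,1/2]$,
\begin{equation}\label{osc}
\PP\Bigl(\sup_{u\le t\le u+h}|\alpha_t-\alpha_u|>h^\gamma\Bigr)\le Ch^{1+\gamma}.
\end{equation}
Put $\theta=\gamma/(20d)$. For large $n$ let
\[
r=2^{-n},\qquad R=r^{1-\theta},\qquad h=r^{2-10\theta}.
\]
We call a quantity \emph{negligible}, and write $O(r^\infty)$, if it is $O(r^N)$ for every $N$, uniformly in the other variables.

\smallskip\noindent\emph{Step 1: Freezing the volatility.}
Fix a grid time $\tau\in\{s,s+r^2,s+2r^2,\dots\}\cap[s,T]$. Let $u=\tau-h$, $I=[\tau,\tau+r^2]$, and
\[
Y_t=X_u+\alpha_u^{1/2}(W_t-W_u),\qquad \Omega_\tau=\Bigl\{\sup_{t\in I}\bigl(|\alpha_t-\alpha_u|+|X_t-Y_t|/r\bigr)\le r^\gamma\Bigr\}.
\]
Outside an event of negligible probability, $|\beta|+|\alpha|+|\alpha^{-1}|\le r^{-\theta}$ on $[0,T+1]$, and $X$ and $Y$ oscillate by at most $R/2$ on $I$. This follows from the moment assumption and the exponential martingale inequality.

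Discard also an event of probability $Ch^{1+\gamma}$, as in \eqref{osc}. Then on $[u,u+2h]$ we have $|\alpha_t-\alpha_u|\le(2h)^\gamma$, and therefore $|\alpha_t^{1/2}-\alpha_u^{1/2}|\le Cr^{-\theta/2}h^\gamma$. Up to negligible probability, the exponential inequality then gives $|X_t-Y_t|\le r^{-\theta}(h^{\gamma+1/2}+2h)$ on this interval. By the choice of $\theta$,
\begin{equation}\label{Omega}
\PP(\Omega_\tau^c)\le Cr^{2+\gamma}.
\end{equation}

Let $E$ be the event that the eigenvalues of $\alpha_u$ lie in $[r^\theta,r^{-\theta}]$. For $z\in r\mathbb Z^d$, let $g(z)$ be $\one_E$ times the density of $N(X_u,h\alpha_u)$ at $z$. Put
\[
m(z)=\E g(z),\qquad M(z)=\E[\alpha_ug(z)],\qquad e(z)=r^{-d}\,\PP\bigl(\Omega_\tau^c,\ |X_\tau-z|\wedge|Y_\tau-z|\le3R\bigr).
\]
On $E$, for $t\in I$ and $|y-z|\le2R$, the conditional density of $Y_t$ at $y$ given $\mathcal F_u$ equals
\begin{equation}\label{flat}
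g(z)\bigl(1+O(r^{3\theta})\bigr)+O(r^\infty).
\end{equation}
To see this, let $w=(h\alpha_u)^{-1/2}(z-X_u)$. Replacing $z$ by $y$ moves $w$ by at most $2r^{7\theta/2}$, and $(t-u)/h=1+O(r^{10\theta})$. If $|w|\le r^{-\theta/2}$, the logarithm of the density changes by $O(r^{3\theta})$. Otherwise both densities are negligible.

\smallskip\noindent\emph{Step 2: Good cylinders.}
Let $\psi$ be a Lipschitz, radially nonincreasing probability density supported in the unit ball. Put $\psi^\ell=\ell^{-d}\psi(\cdot/\ell)$ and
\[
a^\ell(t,x)=\frac{\E[\alpha_t\psi^\ell(X_t-x)]}{\E[\psi^\ell(X_t-x)]}.
\]
This function is continuous wherever its denominator is positive. Let $\ell\in\{r,r/2\}$, and let $(t,x)$ belong to the cylinder $Q(\tau,z)=I\times\overline B(z,R)$.

Replace $(X_t,\alpha_t)$ by $(Y_t,\alpha_u)$ in both expectations. On $\Omega_\tau$ this changes $\alpha_t$ by at most $r^\gamma$, and $\psi^\ell(X_t-x)$ by at most $Cr^{\gamma-d}\one_{\{|Y_t-x|\le2r\}}$. On $\Omega_\tau^c$, the expectations of $\psi^\ell(X_t-x)$ and $\psi^\ell(Y_t-x)$ are at most $Ce(z)+O(r^\infty)$. With \eqref{flat} we obtain
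\begin{align*}
\E[\psi^\ell(X_t-x)]&=m(z)+O\bigl(r^{3\theta}m(z)+e(z)\bigr)+O(r^\infty),\\
\E[\alpha_t\psi^\ell(X_t-x)]&=M(z)+r^{-\theta}\,O\bigl(r^{3\theta}m(z)+e(z)\bigr)+O(r^\infty).
\end{align*}
For $|z|\le1/r$, call $Q(\tau,z)$ \emph{good} if $m(z)\ge r^{-3\theta}e(z)+r^{d+3}$, and \emph{bad} otherwise. Since $r^\theta m(z)\,\mathrm{Id}\le M(z)\le r^{-\theta}m(z)\,\mathrm{Id}$, on a good cylinder we have
\begin{equation}\label{good}
|a^r-a^{r/2}|\le Cr^{2\theta},\qquad a^r\ge(r^\theta-Cr^{2\theta})\,\mathrm{Id}.
\end{equation}

Let $F_N$ be the compact set of points that lie in a good cylinder of scale $2^{-n}$ for every $n\ge N$. By \eqref{good}, for large $N$ the functions $a^{2^{-n}}$ converge uniformly on $F_N$ to a continuous, positive definite limit. By the Lebesgue--Besicovitch theorem this limit equals $a$ for $\mu_t(dx)\,dt$-a.e.\ point of $F_N$. Extend it to a bounded, continuous, uniformly elliptic coefficient $A_N$ on $[0,\infty)\times\R^d$.

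\smallskip\noindent\emph{Step 3: Bad cylinders are avoided.}
Splitting according to $\Omega_\tau$ and using \eqref{flat}, we have
\[
\PP(|X_\tau-z|\le\sqrt d\,r)\le Cr^d\bigl(m(z)+e(z)\bigr)+O(r^\infty).
\]
By \eqref{Omega}, $\sum_zr^de(z)\le Cr^{2+\gamma-d\theta}$. There are $O(r^{-2})$ grid times, and $O(r^{-2d})$ lattice points with $|z|\le1/r$. Therefore
\[
\sum_{Q(\tau,z)\text{ bad}}\mu_\tau\bigl(\overline B(z,\sqrt d\,r)\bigr)\le Cr^{\gamma-(d+3)\theta}+Cr,
\]
which is summable in $n$.

Let $\hX$ be a dominated martingale solution on $[s,\infty)$. By Jensen's inequality, $b(t,\hX_t)$ and $a(t,\hX_t)$ have moments of all orders, locally uniformly in a.e.\ $t$. By the Burkholder--Davis--Gundy inequality, the probability that $\hX$ oscillates by more than $R/2$ on some grid interval is negligible. Each path is bounded on $[s,T]$. So the Borel--Cantelli lemma shows that the graph of $\hX$ over $[s,T]$ almost surely lies in some $F_N$.

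\smallskip\noindent\emph{Step 4: Conclusion.}
Suppose that $\hX_s$ has law $\mu_s$. Consider the martingale problem with this initial law, diffusion coefficient $A_N$, and drift $b$ switched off once $\int_s^t|b|^2$ along the path reaches $N$. By \cite[Theorem 7.2.1]{SV} and Girsanov's theorem, it has a unique solution $P_N$.

The process $\hX$ solves this problem until its graph leaves $F_N$ or the integral reaches $N$. Continuing it from that time with the new coefficients produces a process with law $P_N$. By Step 3, this time is smaller than $T$ with probability tending to zero. Thus the law of $\hX$ on $[s,T]$ is the limit of $P_N$ in total variation, and does not depend on $\hX$. Parts (iii) and (i) of Lemma~\ref{lemU} finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm3}(i) and (ii)}

After decreasing the exponents, we may assume that $1/p+1/q=1$. In case (i), put $a=\sigma^2$ and consider two weak solutions on $[s,\infty)$ with the same initial law. In case (ii), choose a positive version of $a$ that respects the bound imposed by an infinite exponent, put $\sigma=\sqrt a$, and consider two dominated solutions with the same initial law. It suffices to show that their marginals agree. Indeed, (i) then follows by the usual induction on finite-dimensional laws, as in Lemma~\ref{lemU}, and (ii) follows from Lemma~\ref{lemU}(iii).

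\smallskip\noindent\emph{Step 1: A priori bounds.}
Fix $T$ and $R$. Redefine $\sigma=1$ for $t>T$, continue both solutions accordingly, and stop them on leaving $(-R,R)$. By Lemma~\ref{lemL2}, their laws inside $(-R,R)$ have densities $\rho^1,\rho^2$ with $\iint a(\rho^i)^2\le2R$. Here and below we set $\rho^i=0$ for $t<s$ and integrate over $\mathcal S=\R\times(-R,R)$. The expected quadratic variation is at most $4R^2$, so $\rho^i$ and $a\rho^i$ are integrable.

Write $\Psi=\Psi(\sigma)$, and note that $a\le C\Psi^{2/p}$ and $1/a\le C\Psi^{2/q}$. Put $\nu=\rho^1-\rho^2$ and $J=a\nu^2$. After decreasing $\lambda$, we have
\begin{equation}\label{apriori}
\iint J<\infty,\qquad \iint e^{\lambda\Psi}|\nu|<\infty .
\end{equation}
In case (i), the second bound follows on $\{t\le T\}$ from Cauchy--Schwarz. In case (ii), it follows from domination and Jensen's inequality, because $\exp(\lambda v^{-q/2})$ is convex in $v$, and $\exp(\lambda v^{p/2})$ differs from a convex function by a bounded amount.

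\smallskip\noindent\emph{Step 2: A Beltrami-type identity.}
For a constant $c>0$ let
\[
z=\frac{(a+c)\nu}{\sqrt c},\qquad w=\frac{(a-c)\nu}{\sqrt c},\qquad H=\frac ac+\frac ca+2 .
\]
Then $z^2-w^2=4J$ and $z^2=HJ$. Let a hat denote the Fourier transform in time of the $m$-th sine coefficient on $(-R,R)$, and let $\omega_m=(m\pi/2R)^2$. It\^o's formula for the sine functions gives $2i\tau\,\widehat\nu=-\omega_m\widehat{a\nu}$. Therefore
\[
\widehat z=\frac{2i\tau-c\,\omega_m}{2i\tau+c\,\omega_m}\,\widehat w=\Bigl(1-\frac{2c\,\omega_m}{2i\tau+c\,\omega_m}\Bigr)\widehat w .
\]
This multiplier is an isometry of $L^2(\mathcal S)$. It is bounded on $L^{3/2}(\mathcal S)$, by maximal regularity for the Dirichlet heat equation, and rescaling time shows that its norm does not depend on $c$.

Let $0<\eps\le1/2$. We check in Step 3 that $z$, and hence $w$, belongs to $L^{2-\eps}$. By the Riesz--Thorin theorem, $\iint|z|^{2-\eps}\le(1+C\eps)\iint|w|^{2-\eps}$. By concavity of $y\mapsto y^{1-\eps/2}$, we have $|z|^{2-\eps}-|w|^{2-\eps}\ge2J|z|^{-\eps}$ on $\{J>0\}$. Hence, with $C$ independent of $c$ and $\eps$,
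\begin{equation}\label{belt}
\iint_{\{J>0\}}J|z|^{-\eps}\le C\eps\iint|z|^{2-\eps}\le C\iint\eps H\,J^{1-\eps/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: The limit $\eps\to0$.}
Take $c=L\,\eps^{1/q-1/p}$, where $L>0$ is fixed. Since $1/p+1/q=1$,
\begin{equation}\label{H}
\eps H\le CL^{-1}(\eps\Psi)^{2/p}+CL(\eps\Psi)^{2/q}+2\eps\le C_L(1+\eps\Psi)^2 .
\end{equation}
Distinguishing whether or not $J\ge e^{\lambda\Psi}$, we also have
\[
J^{1-\eps/2}\le Je^{-\lambda\eps\Psi/2}+\sqrt a\,|\nu|\,e^{\lambda\Psi/2}.
\]
So the last integrand in \eqref{belt} is at most $C_L(J+e^{\lambda\Psi}|\nu|)$, which is integrable by \eqref{apriori}. In particular $z\in L^{2-\eps}$.

As $\eps\to0$ we have $|z|^{-\eps}\to1$ on $\{J>0\}$. Fatou's lemma on the left of \eqref{belt}, and dominated convergence with \eqref{H} on the right, give
\[
\iint J\le C\bigl(L^{-1}\one_{\{p=\infty\}}+L\one_{\{q=\infty\}}\bigr)\iint J .
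\]
At most one exponent is infinite, so a suitable choice of $L$ forces $J=0$. Thus $\rho^1=\rho^2$ a.e. Letting $R\to\infty$ and using continuity of paths, we conclude that the marginals agree on $[s,T]$. \qed

\subsection{Proof of Theorem~\ref{thm3}(iii)}

Fine stripes in space average a diffusion coefficient harmonically, so stripes where it is very large contribute almost nothing. Fine stripes in time average it arithmetically, so stripes where it is very small contribute almost nothing. By alternating the two, we make the effective coefficient depend on an ever smaller set. In the limit this set is null, but its influence survives.

Let $U=(1,2)\times(-1,1)$. Let $\mathcal A$ be the class of Borel coefficients $a$ that are bounded above and away from zero and equal $1$ outside $U$. For $a\in\mathcal A$, equation \eqref{SDE} with $\sigma=\sqrt a$ and $X_0=0$ is well posed in law \cite[Exercises 7.3.2--7.3.3]{SV}. It\^o's formula for $((|x|-1)^+)^2$ gives $\E|X_T|\le1+\sqrt T$. So by Lemma~\ref{lemL2}, the solution has a density $\rho[a]$ with
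\begin{equation}\label{unif}
\int_0^T\!\!\int a\,\rho[a]^2\,dx\,dt\le1+\sqrt T .
\end{equation}

We use the following form of Proposition~\ref{super}. Suppose that $\rho\ge0$ solves $\rho_t=\frac12(a\rho)_{xx}$ in distributions with initial value $\delta_0$, and that $(1+a)\rho$ is integrable on every strip $[0,T]\times\R$. A cutoff argument shows that $\rho$ has unit mass and a weakly continuous version. Hence $\rho$ is the density of a weak solution.

\smallskip\noindent\emph{Step 1: Homogenization.}
Let $a\in\mathcal A$ equal a constant $\theta$ on an open set $V\subseteq U$. Let $A$ be a positive $1$-periodic step function. Define $a_m=a$ outside $V$, and on $V$ let either
\begin{enumerate}[label=(\alph*), nosep]
\item $a_m=A(mx)$, where $\int_0^1A^{-1}=\theta^{-1}$, or
\item $a_m=A(mt)$, where $\int_0^1A=\theta$.
\end{enumerate}
We claim that $\rho_m\coloneqq\rho[a_m]\to\rho[a]$ weakly in $L^2$ on every strip.

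By \eqref{unif}, we may pass to a subsequence along which $\rho_m\to\rho$ and $a_m\rho_m\to\eta$ weakly. Then $\rho_t=\frac12\eta_{xx}$ with initial value $\delta_0$, and $\eta=a\rho$ outside $V$. Let $\varphi\in C_c^\infty(V)$. In case (a), test the equation for $\rho_m$ with $m^{-2}\chi(mx)\varphi$, where $\chi$ is periodic and $\chi''=\theta/A-1$. In case (b), test it with $m^{-1}\chi(mt)\varphi$, where $\chi$ is periodic and $\chi'=\theta-A$. In both cases we find $\iint\varphi\,(\theta-a_m)\rho_m\to0$. Thus $\eta=a\rho$ also on $V$. By superposition and uniqueness, $\rho=\rho[a]$, which proves the claim.

\smallskip\noindent\emph{Step 2: Two sequences of effective values.}
Choose $\gamma$ with $1<\gamma<1/p+1/q$, and put
\[
c_n=n^{1/p-1/q},\qquad \delta_n=n^{-\gamma},\qquad s_n=\frac{c_n}{2c_{n+1}}.
\]
Fix $N$ so large that $s_n<1$ for $n\ge N$ and $\sum_{n\ge N}\delta_n\le1/10$. Define two sequences $x_n^\pm$ by $x_N^-=1$, $x_N^+=2$ and
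\[
x_{n+1}=\frac{2x_n}{2-\delta_nx_n}-2(1-s_n)\delta_n .
\]
As long as $x_n\in[1/2,3]$, we have $-2\delta_n\le x_{n+1}-x_n\le9\delta_n$. Hence both sequences stay in $[1/2,3]$. For either sign, the positive numbers $\theta_n=c_nx_n$ and $\theta_n'=c_nx_n/(2-\delta_nx_n)$ satisfy
\begin{equation}\label{means}
\frac1{\theta_n}=\frac12\Bigl(\frac1{\theta_n'}+\frac{\delta_n}{c_n}\Bigr),\qquad \theta_n'=s_n\theta_{n+1}+(1-s_n)\,c_n\delta_n .
\end{equation}

\smallskip\noindent\emph{Step 3: The coefficient.}
Let $U_N=U$, and let $a_N^\pm\in\mathcal A$ equal $\theta_N^\pm$ on $U$. The densities $\rho[a_N^\pm]$ differ. Otherwise their common value $\rho$ would satisfy $(\one_U\rho)_{xx}=0$, and so vanish on $U$. This is impossible, since $X_1$ is Gaussian and paths are continuous. Choose $\varphi\in C_c^\infty$ such that
\[
\Lambda(a_N^+)-\Lambda(a_N^-)=3,\qquad\text{where }\Lambda(a)\coloneqq\iint\varphi\,\rho[a].
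\]

Suppose that $a_n^\pm\in\mathcal A$ agree outside an open set $U_n$ and equal $\theta_n^\pm$ on it. For integers $m,m'$, with $\langle\cdot\rangle$ denoting the fractional part, put
\[
U_n'=\{(t,x)\in U_n:0<\langle mx\rangle<\tfrac12\},\qquad U_{n+1}=\{(t,x)\in U_n':0<\langle m't\rangle<s_n\}.
\]
First change $a_n^\pm$ to $c_n/\delta_n$ on $U_n\setminus U_n'$ and to $\theta_n'^{\,\pm}$ on $U_n'$. Then change the result to $c_n\delta_n$ on $U_n'\setminus U_{n+1}$ and to $\theta_{n+1}^\pm$ on $U_{n+1}$. Call the outcome $a_{n+1}^\pm$. By \eqref{means} and Step 1, we can choose $m$, and then $m'$, so large that for both signs
\[
|\Lambda(a_{n+1}^\pm)-\Lambda(a_n^\pm)|\le2^{-n},\qquad |U_{n+1}|\le\tfrac23|U_n| .
\]

Let $a$ be the common value of $a_n^\pm$ outside $U_n$, and set $a=1$ on the null set $\bigcap_nU_n$. Put $\sigma=\sqrt a$ and $\iota=1/p+1/q-\gamma>0$. On $U_n\setminus U_{n+1}$,
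\[
n^{-2/q+\iota}=c_n\delta_n\le a\le c_n/\delta_n=n^{2/p-\iota}.
\]
Thus $\Psi(\sigma)=o(n)$ there. Also $\sigma\le1$ if $p=\infty$, and $\sigma\ge1$ if $q=\infty$. Since $|U_n|$ decays geometrically, $e^{\lambda\Psi(\sigma)}$ is integrable on $U$ for every $\lambda$, and so are all powers of $a$ and $1/a$.

\smallskip\noindent\emph{Step 4: Two solutions.}
Fix a sign and omit it. By \eqref{unif}, along a subsequence $\sqrt{a_n}\,\rho[a_n]$ converges weakly in $L^2$ on every strip. Write the limit as $\sqrt a\,\rho$. The coefficients $a_n$ and $a$ differ only on $U_n$, where $a_n$ and $1/a_n$ are polynomially bounded in $n$. So $a_n^{1/2}\to a^{1/2}$ and $a_n^{-1/2}\to a^{-1/2}$ in $L^2_{\rm loc}$.

It follows that $\rho[a_n]\to\rho$ and $a_n\rho[a_n]\to a\rho$ against bounded functions of compact support. Thus $\rho_t=\frac12(a\rho)_{xx}$ with initial value $\delta_0$. Moreover, $(1+a)\rho$ is integrable on strips, because $\int\rho\,dx\le1$, $a=1$ outside $U$, and $a\rho\in L^1(U)$. We obtain weak solutions $X^\pm$ of \eqref{SDE} with densities $\rho^\pm$, and $\iint\varphi\,(\rho^+-\rho^-)\ge1$. By Cauchy--Schwarz on $U$, both satisfy \eqref{expmom} for every $\lambda$.

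\smallskip\noindent\emph{Step 5: Two projections.}
On $[0,1]$ both $X^+$ and $X^-$ are Brownian motions. Let $B$ be a Brownian bridge on $[0,1]$ independent of $(X^+,X^-)$, and let $S$ be the sign of $B_{1/2}$. Define
\[
X_t=B_t+tX_1^S\quad(t\le1),\qquad X_t=X_t^S\quad(t\ge1),
\]
and define $\widetilde X$ in the same way with $-S$ in place of $S$. Both processes are Brownian motions on $[0,1]$, and both solve the martingale problem for $a$ in their own filtrations. Both have the density $(\rho^++\rho^-)/2$. So both are Markovian projections of $X$.

The sign $S$ is the same function of the path on $[0,1]$ for the two processes, and it is independent of the position at time $1$. For some $t>1$ and some bounded $g$,
\[
\E[Sg(X_t)]=-\E[Sg(\widetilde X_t)]=\tfrac12\bigl(\E g(X_t^+)-\E g(X_t^-)\bigr)\ne0 .
\]
Hence the two laws differ. Neither is Markov, because the Markov property at time $1$ would make these expectations vanish. \qed

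\section{Examples}\label{sec4}

\subsection{Local Volatility Models}

Let $X$ be a discounted log-price,
\[
dX_t=-\tfrac12\alpha_t\,dt+\sqrt{\alpha_t}\,dW_t,\qquad \E\int_0^T\alpha_t\,dt<\infty\quad\text{for all }T .
\]
Then $\beta^2/\alpha=\alpha/4$, so \eqref{energy} holds. If $\alpha$ has continuous positive paths, (N1) holds as well. By Theorem~\ref{thm1}, exactly one solution in law of Dupire's SDE reproduces the European option prices of the model, and it is strongly Markov. This covers the Bergomi, rough Bergomi and lognormal SABR models, and the Heston model under Feller's condition, for every correlation in $[-1,1]$. It also covers every path-dependent or local stochastic volatility model whose variance has these two properties.

If the variance can vanish, we use (N2). Suppose that $W=\varrho Z+\sqrt{1-\varrho^2}\,B$, where $|\varrho|<1$ and $B$ is independent of $(X_0,Z,\alpha)$. If $\alpha$ is continuous, $\alpha_0>0$ and $\E\alpha_t>0$, then (N2) holds with $\zeta^2=(1-\varrho^2)\alpha$. This covers the Heston model without Feller's condition and the rough Heston model.

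In all these cases, if $X_0$ is deterministic, the local volatility model is complete. Indeed, suppose that its law is a nontrivial convex combination of two laws under which the price is a local martingale. Both have bounded density with respect to it, and hence the same quadratic variation. So both are dominated martingale solutions, and they coincide by Lemma~\ref{lemU}(ii). Extremality gives the predictable representation property \cite[Chapter V, \S4]{RY}.

\subsection{Jumps in the Price and in the Variance}

Condition (N1) holds whenever $\alpha$ is c\`adl\`ag and both $\alpha$ and its left limits are positive. The jump sizes of $X$ are unrestricted, and the jump intensity may be any integrable predictable process. A deterministic part of the drift can be removed by a time-dependent translation, which does not affect uniqueness. Thus Theorem~\ref{thm1} applies to regime-switching variance, to the Bates model with $|\varrho|<1$, and to Ornstein--Uhlenbeck variance driven by an increasing compound Poisson process of finite mean, including simultaneous jumps in the price.

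\subsection{Several Assets with Rough Volatility}

Let $(\varrho_{il})$ be a positive definite correlation matrix, and let
\[
\alpha_t^{il}=\varrho_{il}\exp(G_t^i+G_t^l),\qquad \beta_t^i=-\tfrac12\alpha_t^{ii}.
\]
Here $G$ is a continuous adapted Gaussian process with $\E|G_t-G_s|^2\le C_T|t-s|^{2H}$ on $[0,T]$, for some $H>0$. Its dependence on the Brownian motions driving the assets is arbitrary. Fernique's theorem gives the moment condition of Theorem~\ref{thm2}, and \eqref{kolm} holds for any $p>\max(1,1/H)$. So the multi-asset rough Bergomi model has a unique Markovian projection, for every number of assets and every Hurst index.

\end{document}
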